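\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}

\title[Pointwise selection principles in several variables]
{The joint approximate variation and pointwise selection principles in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26B30, 40A30; Secondary 26A45, 55N30, 05D10}

\begin{document}

\begin{abstract}
Let $T$ be the cube $[0,1]^n$ or any compact connected semialgebraic set of dimension $n$.
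For real functions $f_1,\dots,f_k$ on $T$ we define the \emph{joint approximate variation}
$\{V_\vep(f_1,\dots,f_k)\}_{\vep>0}$ by integrating the Betti numbers of the common level sets of
uniform approximants. For $n=k=1$ it is the approximate variation of Fra\v{n}kov\'a and Chistyakov.
We prove a Helly theorem in $n$ variables that involves no coordinates: \emph{if a sequence $\{f_j\}$
is bounded at one point and $\limsup V_\vep(f_{j_1},\dots,f_{j_n})$ is finite for every $\vep>0$, then
a subsequence converges at every point of $T$.} For continuous functions the hypothesis is invariant
under homeomorphisms, and $n$-tuples cannot be replaced by $(n-1)$-tuples. The subsequence converges
\emph{uniformly up to $n$ breaks}. Conversely, every bounded sequence that converges in this way, on
any set, satisfies the hypothesis for each $\vep$ after a change of variable. For Lipschitz functions
it suffices to count components of level sets. In the plane, bounded Kronrod variations and bounded
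integrals of the absolute values of the pairwise Jacobians give an everywhere convergent subsequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Helly's theorem, and the pointwise selection principles modelled on it, extract an everywhere
convergent subsequence from a sequence of functions whose oscillations are under control. In one
variable the control comes from a variation, which is unchanged by homeomorphisms of the domain.
This paper has two aims. The first is to find a principle with the same invariance in $n$ variables.
The second is to identify the mode of convergence for which hypotheses of this kind are necessary as
well as sufficient.

We begin with real functions on an interval. By Helly's theorem \cite{Helly}, a bounded sequence
$\{f_j\}$ with bounded Jordan variations $V(f_j)$ has a pointwise convergent subsequence.
Fra\v{n}kov\'a \cite{Fr} extended this by means of the \emph{$\vep$-variation}
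\begin{equation}\label{e:Fr}
V_\vep(f)=\inf\{V(g):\ |f(t)-g(t)|\le\vep\text{ for all }t\}.
\end{equation}
Chistyakov and Chistyakova \cite{CC1} weakened her hypothesis to
\begin{equation}\label{e:one}
\limsup_{j\to\infty}V_\vep(f_j)<\infty\quad\text{for all }\vep>0.
\end{equation}
Our starting point is Chistyakov's memoir \cite{Ch}. It gives a direct proof under \eqref{e:one},
and also an \emph{irregular} principle, in the tradition of Schrader \cite{Schr}, under the condition
\begin{equation}\label{e:irr}
\limsup_{j,k\to\infty}V_\vep(f_j-f_k)<\infty\quad\text{for all }\vep>0.
\end{equation}
It shows that \eqref{e:irr} is necessary for uniform convergence, that \eqref{e:one} is necessary for
uniform convergence to a regulated function, and that neither is necessary for pointwise convergence.
We refer to \cite{Ch} for the many other principles in one variable.

In several variables, everywhere convergence is known under bounds on variations of
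Vitali--Hardy--Krause type. Such theorems are due to Hildebrandt \cite{Hild}, Leonov \cite{Leo}, and
Chistyakov and Tretyachenko \cite{CT1,CT2}; an approximate version in two variables is in \cite{CC2}.
These variations are tied to the coordinate axes, and they are infinite for the indicator of an oblique
half-plane. The distributional variation has no such defect, but it leaves an exceptional set, which
Beck and Lahti \cite{BL} reduced to Hausdorff dimension at most $n-1$. Megrelishvili \cite{Me1,Me2}
obtained selection principles on ordered sets and median algebras from Rosenthal's dichotomy \cite{Ro}.

There are also variations which are invariant under all homeomorphisms. They descend from Banach's
formula \cite{Ban}, which expresses $V(g)$, for continuous $g$, as the integral over $y$ of the number
of solutions of $g(t)=y$. Kronrod \cite{Kr} and Vitushkin \cite{Vit} integrated the number of
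components of the level sets, and Yomdin \cite{Yo} their Betti numbers. No bound on such a quantity
can give a Helly theorem. For instance, the functions $p+\sin jx$ of two variables $(x,p)$ differ from
each other only by diffeomorphisms of the plane, yet no subsequence converges everywhere.

We show that the remedy is to measure \emph{$n$ functions at a time} in dimension $n$. Let $c(Y)$ be
the number of components of $Y$. In the plane, a special case of our results reads as follows.
\emph{Let $f_j$ be Lipschitz functions on $[0,1]^2$, bounded at one point, such that
\begin{equation}\label{e:plane}
\sup_j\int_\Rb c\bigl(f_j^{-1}(y)\bigr)\,dy<\infty,\qquad
\sup_{j,k}\int_{[0,1]^2}|\partial_1f_j\,\partial_2f_k-\partial_2f_j\,\partial_1f_k|\,dt<\infty .
\end{equation}
Then a subsequence converges at every point of the square.} The Lipschitz constants need not be
bounded, and neither condition in \eqref{e:plane} can be omitted.

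For arbitrary functions on an $n$-dimensional domain we introduce a joint $\vep$-variation which
reduces to \eqref{e:Fr} for one function on an interval. Our main result, Theorem~\ref{t:main}, gives
an everywhere convergent subsequence under the condition
\begin{equation}\label{e:n}
\limsup_{j_1<\dots<j_n}V_\vep(f_{j_1},\dots,f_{j_n})<\infty\quad\text{for all }\vep>0,
\end{equation}
and under its irregular counterpart. Here and below, a limit superior over increasing tuples is taken
as the least index tends to infinity. For $n=1$ these conditions are \eqref{e:one} and \eqref{e:irr}.
For every $n$, condition \eqref{e:n} holds for bounded sequences with bounded Vitali--Hardy--Krause
variations. The number $n$ is exact. In Example~\ref{ex:sharp} all $(n-1)$-tuples of a sequence are
topologically equivalent to one piecewise linear map, and no subsequence converges everywhere.

The conclusion is stronger than pointwise convergence. Given $\eta>0$, there is a tail of the
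subsequence, the same for all points $t$, with the following property: after the removal of at most $n$
indices depending on $t$, the values $f_j(t)$ vary by at most $\eta$ on each remaining block of
consecutive indices. We call this \emph{uniform convergence up to $n$ breaks}. It allows us to arrange
that $\sum_j|f_{j+1}(t)-f_j(t)|$ is bounded uniformly in $t$. Theorem~\ref{t:conv} is the converse:
\emph{a uniformly bounded sequence on any set has a subsequence converging uniformly up to $n$ breaks
if and only if it has a subsequence which, for each $\vep$, satisfies the bound in \eqref{e:n} after a
change of variable.} For $n=1$ this locates \eqref{e:one} exactly between uniform and pointwise
convergence.

The proofs count sign patterns instead of using monotone functions. The idea of counting cells by the
components of intersections of their walls is Warren's \cite{Wa}. Mayer--Vietoris bounds for
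arrangements are used, for example, by Basu \cite{Bas}. Those arguments do not apply directly, because
different $n$-tuples in \eqref{e:n} have unrelated approximants. We work instead with ranks of maps
between thickened level sets, as in the coarse nodal count of Buhovsky et al.\ \cite{BPP}. The passage
from patterns to breaks is a real-valued analogue of an argument of Guingona and Hill
\cite[Section~3]{GH} in model theory, combined with the Ramsey limits of Brunel and Sucheston \cite{BS}.
Related links between alternation and modes of convergence are studied by Khanaki \cite{Kh}.

Section~\ref{s:var} develops the joint approximate variation, and Section~\ref{s:ex} gives examples.
Section~\ref{s:sp} contains the selection principles, the converse, and the examples showing sharpness.

\section{The joint approximate variation and its properties}\label{s:var}

\subsection{Notation and terminology}

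Throughout, $n\ge1$ and $T$ is a compact connected semialgebraic set of dimension $n$. The reader may
take $T=[0,1]^n$. We denote by $\Rb^T$ the set of all real functions on $T$. For a tuple
$F=(f_1,\dots,f_k)$ of functions we put $\|F\|=\sup_t\max_i|f_i(t)|$ and $F_I=(f_i)_{i\in I}$.

Cohomology is sheaf cohomology \cite{Br} with coefficients in the two-element field $\Fb$. For a
locally compact metrizable space $Y$ we write
\[
b(Y)=\sum_q\dim H^q_c(Y)\in[0,\infty].
\]
For compact $Y$ this is the sum of the \v{C}ech Betti numbers. We have $b(\Rb^l\times Y)=b(Y)$. If
$Z\subset Y$ is closed, the long exact sequence shows that
\begin{equation}\label{e:sub}
\text{each of $b(Y)$, $b(Z)$, $b(Y\setminus Z)$ is at most the sum of the other two.}
\end{equation}

A \emph{triangulation} $K$ of $T$ is a semialgebraic homeomorphism of a finite simplicial complex onto
$T$. The images of the open simplices are its \emph{cells}, and $K'$ denotes its barycentric
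subdivision. We write $K\succ L$ if every cell of $K$ lies in a cell of $L$. Any finitely many
semialgebraic subsets of $T$ are unions of cells of one triangulation \cite[Section~9.2]{BCR}. Hence
the triangulations form a directed set. Along it the diameters of the cells tend to zero, and every
point is eventually a vertex.

For any $F:T\to\Rb^k$, let $F_K$ be the continuous map which equals $F$ at the vertices of $K'$ and is
affine on the simplices of $K'$. It plays the role of an inscribed polygon. Clearly
$\|F_K-G_K\|\le\|F-G\|$.

Finally, let $\{f_j\}$ be a sequence of real functions on an arbitrary nonempty set $S$. Put
\[
\delta_l=\sup\Bigl\{\min_{0\le i\le n}|f_{j_i}(t)-f_{k_i}(t)|:\ t\in S,\ \
l\le j_0<k_0<j_1<\dots<j_n<k_n\Bigr\}
\]
and $\omega_n(\{f_j\})=\lim_{l\to\infty}\delta_l$. We say that $\{f_j\}$ \emph{converges uniformly up
to $n$ breaks} if $\omega_n(\{f_j\})=0$. With $0$ in place of $n$ this is the uniform Cauchy condition.
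Passing to a subsequence does not increase $\omega_n$, and changing finitely many terms does not
affect it.

\begin{lemma}\label{l:br}
{\rm(a)} We have $\delta_l\le\eta$ if and only if for every $t\in S$ there is a set $E(t)$ of at most $n$
indices such that $|f_j(t)-f_k(t)|\le\eta$ whenever $l\le j<k$ and $[j,k]\cap E(t)=\varnothing$.
In particular, $\omega_n(\{f_j\})=0$ implies pointwise convergence.

{\rm(b)} If $\omega_n(\{f_j\})=0$ and $D=\sup_{j,k}\|f_j-f_k\|<\infty$, then some subsequence satisfies
$\sum_j|f_{j+1}(t)-f_j(t)|\le2nD+1$ for all $t\in S$.
\end{lemma}

\begin{proof}
(a) The condition is sufficient because $n$ points cannot meet $n+1$ disjoint intervals. Conversely,
fix $t$, and call an interval $[j,k]$ with $j\ge l$ bad if $|f_j(t)-f_k(t)|>\eta$. Let $e_1$ be the
least right endpoint of a bad interval, and $e_{i+1}$ the least right endpoint of a bad interval lying
strictly to the right of $e_i$. There are no $n+1$ disjoint bad intervals, so at most $n$ indices are
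chosen. Every bad interval contains one of them.

(b) Choose a subsequence with $\delta_l\le2^{-l}$ for all $l$, and fix $t$. By (a), at most $l-1+2n$ of
the increments $|f_{j+1}(t)-f_j(t)|$ exceed $2^{-l}$. So the $(l+2n)$-th largest increment is at most
$2^{-l}$, while the $2n$ largest are at most $D$.
\end{proof}

\subsection{Definition of the joint approximate variation}

\begin{definition}
The \emph{joint variation} of a continuous map $G:T\to\Rb^k$ is
\[
V(G)=\sum_{\varnothing\ne I\subset\{1,\dots,k\}}\ \int_{\Rb^I}b\bigl(G_I^{-1}(y)\bigr)\,dy .
\]
For continuous $F:T\to\Rb^k$ and $\vep>0$ we put
\[
W_\vep(F)=\inf\{V(G):\ G\text{ continuous},\ \|F-G\|\le\vep\}.
\]
The \emph{joint $\vep$-variation} of an arbitrary tuple $F=(f_1,\dots,f_k)$ of functions in $\Rb^T$ is
\[
V_\vep(F)=\limsup_KW_\vep(F_K)=\inf_L\,\sup_{K\succ L}W_\vep(F_K).
\]
The family $\{V_\vep(F)\}_{\vep>0}$ is the \emph{joint approximate variation} of $F$.
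\end{definition}

All integrals over levels $y$ are upper integrals. Whenever we average an integrand, we replace it by
a measurable majorant with the same integral.

\subsection{Properties of the joint approximate variation}

\begin{lemma}\label{l:el}
{\rm(a)} $V_\vep(F)$ is nonincreasing in $\vep$, and $V_\vep(F_I)\le V_\vep(F)$.

{\rm(b)} If $f\in\Rb^T$, then $|f(s)-f(t)|\le V_\vep(f)+2\vep$ for all $s,t\in T$.

{\rm(c)} If $F$ is continuous and $0<\vep_1<\vep<\vep_2$, then
$W_{\vep_2}(F)\le V_\vep(F)\le W_{\vep_1}(F)\le V(F)$.

{\rm(d)} For one function on a compact interval, $V_\vep(f)$ coincides with \eqref{e:Fr}.
\end{lemma}

\begin{proof}
Part (a) follows from the definition. For (b), let $s,t$ be vertices of $K$, and let $g$ be continuous
with $\|g-f_K\|\le\vep$. Then $g(T)$ is an interval, of length at least $|f(s)-f(t)|-2\vep$ and at most
$V(g)$. Part (c) holds because $\|F_K-F\|\to0$.

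(d) A continuous function on an interval has at most countably many level sets containing a segment.
For any other level set, $b$ is the number of points. By Banach's formula, $V(g)$ is therefore the
Jordan variation. It follows, by restriction and interpolation, that $W_\vep(f_K)$ is the quantity
\eqref{e:Fr} for the restriction of $f$ to the vertices of $K'$. So our $V_\vep(f)$ is the supremum $C$
of \eqref{e:Fr} over restrictions of $f$ to finite sets $P$. This is at most \eqref{e:Fr} for $f$ itself.
If $C<\infty$, the functions whose variation on $P$ is at most $C$ form a nonempty closed subset of the
compact space $\prod_t[f(t)-\vep,f(t)+\vep]$. These subsets decrease as $P$ grows, so they have a
common point. This gives the reverse inequality.
\end{proof}

The quantities $V$ and $W_\vep$ are invariant under homeomorphisms of the domain. By (c), so is
condition \eqref{e:n} for continuous functions. For arbitrary functions, $V_\vep$ is invariant under
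semialgebraic homeomorphisms. The next lemma estimates $V_\vep$ in the presence of discontinuities.

\begin{lemma}\label{l:step}
Let $G:T\to\Rb^k$ be constant on each cell of a triangulation $L$ with at most $N$ cells, and let
$\|G\|\le B$. If $\|F-G\|\le\vep$, then $V_\vep(F)$ is bounded by a constant depending only on $N$, $k$
and $B$.
\end{lemma}

\begin{proof}
Since $\|F_K-G_K\|\le\vep$, it suffices to bound $V(G_K)$ for $K\succ L$. Let $\Delta$ be the simplex
whose vertices are the cells of $L$. Let $\pi:K'\to\Delta$ be the simplicial map which sends the
barycentre of a cell of $K$ to the cell of $L$ containing it. Then $G_K=A\circ\pi$ with $A$ affine.

A union of cells of a triangulation deformation retracts onto the subcomplex of the barycentric
subdivision spanned by their barycentres: shrink all other barycentric coordinates to zero and
renormalize. Apply this to both $K$ and $L$. We find that, for each closed face $\Gamma$ of $\Delta$,
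the polyhedron $\pi^{-1}(\Gamma)$ is homotopy equivalent to a subcomplex of $L'$. Hence
$b(\pi^{-1}(\Gamma))\le2^N$. By \eqref{e:sub} and induction on the dimension of $\Gamma$, we get
$b(\pi^{-1}(\Gamma^\circ))\le C(N)$ for each open face $\Gamma^\circ$.

A simplicial map is a product over each open face of its target. If an affine subspace $E$ meets
$\Gamma^\circ$, then $E\cap\Gamma^\circ$ is homeomorphic to a Euclidean space, and so
\[
b\bigl(\pi^{-1}(E\cap\Gamma^\circ)\bigr)=b\bigl(\pi^{-1}(\Gamma^\circ)\bigr)\le C(N).
\]
Summing over the faces by \eqref{e:sub} gives $b(\pi^{-1}(E))\le2^NC(N)$. Every level set of $(G_K)_I$
is of the form $\pi^{-1}(E)$, and it is empty if the level lies outside $[-B,B]^I$. The lemma follows.
\end{proof}

\subsection{The number of sign patterns}

Let $h_1,\dots,h_m$ be real functions on a set, and let $y\in\Rb^m$ and $\rho>0$. A
\emph{$\rho$-pattern at $y$} is a vector $\sigma\in\{-1,1\}^m$ for which some point $t$ satisfies
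\[
\sigma_j\bigl(h_j(t)-y_j\bigr)>\rho\quad\text{for all }j=1,\dots,m.
\]
Let $P_\rho(h_1,\dots,h_m)$ be the maximum over $y$ of the number of $\rho$-patterns at $y$. We write
$h_J=(h_j)_{j\in J}$. The following estimate is the geometric basis of our selection principles. Its
main point is that the margin $\rho$ does not grow with $m$.

\begin{theorem}\label{t:pat}
Let $h_1,\dots,h_m\in\Rb^T$, $0<\vep\le1$ and $\rho=(3n+4)\vep$. If $V_\vep(h_J)\le C$ whenever
$1\le|J|\le n$, then
\[
P_\rho(h_1,\dots,h_m)\le\bigl(b(T)+\vep^{-n}C\bigr)\sum_{p=0}^n\binom mp .
\]
\end{theorem}

\begin{proof}
Fix $y\in\Rb^m$ and put $\Lambda=b(T)+\vep^{-n}C$. In Steps 1--3 we assume that the $h_j$ are continuous
and that $W_\vep(h_J)<C$ whenever $1\le|J|\le n$. For $r>0$ define
\begin{align*}
U_J(r)&=\{t\in T:\ |h_j(t)-y_j|<r\text{ for all }j\in J\},\\
A(r)&=\{t\in T:\ |h_j(t)-y_j|\ge r\text{ for all }j=1,\dots,m\}.
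\end{align*}
In particular, $U_\varnothing(r)=T$.

\emph{Step 1.} We show that, for $|J|\le n$, the natural map
\begin{equation}\label{e:rank}
H_c^*(U_J(r))\to H_c^*(U_J(r+3\vep))\quad\text{has rank at most }\Lambda.
\end{equation}
This is clear for $J=\varnothing$. Otherwise, take a continuous $G=(g_j)_{j\in J}$ with
$\|G-h_J\|\le\vep$ and $V(G)<C$. For $j\in J$ choose
\[
\alpha_j\in(y_j-r-2\vep,\,y_j-r-\vep),\qquad\beta_j\in(y_j+r+\vep,\,y_j+r+2\vep).
\]
The open set $O=\{\alpha_j<g_j<\beta_j\text{ for all }j\in J\}$ lies between $U_J(r)$ and
$U_J(r+3\vep)$. So the rank in \eqref{e:rank} is at most $b(O)$.

If $g$ is continuous on a locally compact space $Y$, then $\{\alpha<g<\beta\}$ is open and closed in the
complement of $\{g=\alpha\}\cup\{g=\beta\}$. Hence \eqref{e:sub} gives
\[
b(\{\alpha<g<\beta\})\le b(Y)+b(\{g=\alpha\})+b(\{g=\beta\}).
\]
Applying this to the functions $g_j$ one after another, we obtain
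\[
b(O)\le b(T)+\sum_{\varnothing\ne I\subset J}\ \sum_{z\in\prod_{j\in I}\{\alpha_j,\beta_j\}}
b\bigl(G_I^{-1}(z)\bigr).
\]
Average over the admissible $\alpha_j$ and $\beta_j$. For fixed $I$, the $2^{|I|}$ points $z$ range over
disjoint cubes of volume $\vep^{|I|}\ge\vep^n$. The mean of the right-hand side is therefore at most
$b(T)+\vep^{-n}V(G)$. This proves \eqref{e:rank}.

\emph{Step 2.} We set up the Mayer--Vietoris resolution. For a locally closed $Y\subset T$, let $\Fb_Y$
be the constant sheaf on $Y$ extended by zero, so that $H^q(T;\Fb_Y)=H_c^q(Y)$. Put
\[
\Cc_p(r)=\bigoplus_{|J|=p}\Fb_{U_J(r)},\qquad p\ge0.
\]
The inclusions $U_J(r)\subset U_{J\setminus\{j\}}(r)$ define a differential $\Cc_p(r)\to\Cc_{p-1}(r)$.
The stalk of this complex at $t$ is the augmented chain complex of the simplex with vertex set
$\{j:|h_j(t)-y_j|<r\}$. It is exact if $t\notin A(r)$, and it consists of $\Fb$ in degree zero if
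$t\in A(r)$. Let $\Sc_p(r)$ be the cokernel of $\Cc_{p+1}(r)\to\Cc_p(r)$. Then $\Sc_0(r)=\Fb_{A(r)}$, and
the sequences $0\to\Sc_{p+1}(r)\to\Cc_p(r)\to\Sc_p(r)\to0$ are exact. They give exact sequences
\begin{equation}\label{e:ex}
H^p(T;\Cc_p(r))\to H^p(T;\Sc_p(r))\to H^{p+1}(T;\Sc_{p+1}(r)),
\end{equation}
which commute with the maps induced by increasing $r$.

\emph{Step 3.} Put $r_i=(3i+1)\vep$, so that $r_{n+1}=\rho$. For $0\le p\le n+1$, let $R_p$ be the rank of
\[
H^p(T;\Sc_p(r_0))\to H^p(T;\Sc_p(r_{n+1-p})).
\]
Since $\dim T=n$, the cohomology of every sheaf on $T$ vanishes in degree $n+1$
\cite[Section~II.16]{Br}. Thus $R_{n+1}=0$.

Let $p\le n$. Consider the classes in $H^p(T;\Sc_p(r_0))$ whose image in
$H^{p+1}(T;\Sc_{p+1}(r_{n-p}))$ is zero. They form a subspace of codimension at most $R_{p+1}$. By
\eqref{e:ex}, the image of such a class at the radius $r_{n-p}$ comes from $H^p(T;\Cc_p(r_{n-p}))$. Its
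image at the radius $r_{n+1-p}$ therefore comes from the range of
\[
H^p(T;\Cc_p(r_{n-p}))\to H^p(T;\Cc_p(r_{n+1-p})).
\]
By \eqref{e:rank}, this range has dimension at most $\binom mp\Lambda$. Hence
$R_p\le R_{p+1}+\binom mp\Lambda$, and so $R_0\le\Lambda\sum_{p=0}^n\binom mp$.

Now $R_0$ is the rank of the restriction of locally constant functions from $A(\vep)$ to $A(\rho)$.
For each $\sigma\in\{-1,1\}^m$, the indicator of the set where $\sigma_j(h_j-y_j)>0$ for all $j$ is
locally constant on $A(\vep)$. If $\sigma$ is a $\rho$-pattern at $y$, its restriction to $A(\rho)$ is
nonzero. These restrictions have disjoint supports, so there are at most $R_0$ patterns.

\emph{Step 4.} Let the $h_j$ be as in the theorem, and let $C'>C$. For each $\rho$-pattern at $y$ choose
a point realizing it. There is a triangulation $K$ which has all these points as vertices and satisfies
$W_\vep((h_J)_K)<C'$ for each of the finitely many sets $J$. The continuous functions $(h_j)_K$ realize
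all the chosen patterns. Apply Steps 1--3 to them and let $C'\to C$.
\end{proof}

\section{Examples of joint approximate variations}\label{s:ex}

Consider the following condition on a sequence of maps $f_j$ from $T$ into a metric space.
\begin{itemize}
\item[(C)] For every $\vep>0$ there is $N$ such that any $n$ maps $f_j$ with indices at least $N$ have
oscillation at most $\vep$ on each cell of some triangulation with at most $N$ cells.
\end{itemize}
The triangulation may depend on the $n$-tuple. By Lemma~\ref{l:step}, (C) implies \eqref{e:n} for
uniformly bounded real functions.

\begin{example}[Vitali--Hardy--Krause variation]\label{ex:HK}
Let $f$ map $[0,1]^n$ into a metric semigroup, and let its total variation in the sense of \cite{CT1} be
at most $C$. The total variation is a sum of Vitali variations over faces of the cube. Let $v_i(r)$ be
the sum of the terms involving the $i$-th variable, computed over the region $t_i\le r$. By
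\cite[Lemmas~2 and~3]{CT1},
\[
d(f(s),f(t))\le|v_i(s_i)-v_i(t_i)|
\]
if $s$ and $t$ differ only in the $i$-th coordinate. The function $v_i$ is nondecreasing with values in
$[0,C]$. So at most $nC/\vep+2$ points cut $[0,1]$ into open intervals on which $v_i$ varies by at most
$\vep/n$. On each relatively open box of the resulting grid, $f$ has oscillation at most $\vep$.

Superimposing $n$ such grids and subdividing barycentrically, we see that (C) holds for every sequence
with bounded total variations. It then also holds if, for each $\vep$, the $f_j$ are eventually within
$\vep$ of a sequence with bounded total variations. For $n=1$ the argument works in any metric space,
and shows that \eqref{e:one} implies (C).
\end{example}

\begin{example}
Let $f_j=g_j\circ Q_j$ on $[0,1]^n$. Here the $Q_j$ are polynomials of bounded degree, and the functions
$g_j:\Rb\to\Rb$ are uniformly bounded and have bounded variations. Each $f_j$ has oscillation at most
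$\vep$ on the pieces cut out by boundedly many level sets of $Q_j$. By semialgebraic triviality
\cite[Section~9.3]{BCR}, the pieces belonging to any $n$ indices have a common triangulation of bounded
size. Thus (C) holds. This class contains the indicator of $\{t_1+t_2>1\}$. By Example~\ref{ex:HK},
that function is not within $1/3$ of any function of finite total variation.
\end{example}

\begin{example}
Let $\Gamma_1\subsetneq\Gamma_2\subsetneq\cdots$ be polygonal arcs in the open square, with a common
initial point and dense union. A piecewise linear homeomorphism of the square carries any pair
$\Gamma_j\subset\Gamma_k$ to a fixed pair of segments. So the indicators of the arcs satisfy (C). Their
pointwise limit is nowhere continuous. Thus the regularity of the limit which \eqref{e:one} guarantees
in one variable can be lost when $n\ge2$.
\end{example}

\section{Pointwise selection principles}\label{s:sp}

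\subsection{Real functions of $n$ variables}

Our main result is the following.

\begin{theorem}\label{t:main}
Let $\{f_j\}\subset\Rb^T$ be bounded at some point of $T$. Suppose that for every $\vep>0$ there is a
function $u_\vep\in\Rb^T$ such that
\begin{equation}\label{e:main}
\limsup_{j_1<\dots<j_n}V_\vep(f_{j_1}-u_\vep,\dots,f_{j_n}-u_\vep)<\infty .
\end{equation}
Then there is a subsequence, again denoted by $\{f_j\}$, which converges uniformly up to $n$ breaks, and
hence at every point of $T$, and which satisfies
\begin{equation}\label{e:sum}
\sup_{t\in T}\sum_{j=1}^\infty|f_{j+1}(t)-f_j(t)|<\infty .
\end{equation}
\end{theorem}

The proof uses a combinatorial lemma, which we prove after the theorem. For a sequence $\{h_j\}$ put
\[
P_\rho(m)=\limsup_{j_1<\dots<j_m}P_\rho(h_{j_1},\dots,h_{j_m}).
\]
These numbers do not increase when we pass to a subsequence.

\begin{lemma}\label{l:Ram}
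Let $\{h_j\}$ be a uniformly bounded sequence of real functions on a set $S$, and let $\rho>0$. If
$P_\rho(m)=o(m^{n+1})$ as $m\to\infty$, then some subsequence has $\omega_n\le6\rho$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $0<\vep\le1$, and put $h_j=f_j-u_\vep$ and $\rho=(3n+4)\vep$. By \eqref{e:main} and
Lemma~\ref{l:el}(a), after discarding finitely many terms we have $V_\vep(h_J)\le C$ for some $C$ and
all $J$ with $1\le|J|\le n$. By Lemma~\ref{l:el}(b), the remaining $h_j$ are uniformly bounded. By
Theorem~\ref{t:pat}, $P_\rho(m)=O(m^n)$. Since $f_j-f_k=h_j-h_k$, Lemma~\ref{l:Ram} shows that every
subsequence of $\{f_j\}$ has a further subsequence with $\omega_n\le6(3n+4)\vep$.

Apply this successively with $\vep=1,\frac12,\frac13,\dots$. The diagonal subsequence has $\omega_n=0$.
The differences $f_j-f_k$ are uniformly bounded for large $j$ and $k$, so Lemma~\ref{l:br}(b) gives
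\eqref{e:sum} for a further subsequence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:Ram}]
Let $\|h_j\|\le B$ for all $j$. The proof has three steps.

\emph{Step 1.} To each tuple $j_1<\dots<j_m$ assign the closure of the range of
$(h_{j_1},\dots,h_{j_m})$. The nonempty compact subsets of $[-B,B]^m$ form a compact space in the
Hausdorff metric. Partition it into finitely many sets of small diameter, apply Ramsey's theorem, and
diagonalize over the diameters and over $m$. We obtain a subsequence along which, for each $m$, these
closures converge to a compact set $X_m$ as $j_1\to\infty$. The sets $X_m$ have three properties.
\begin{itemize}
\item[(i)] Deleting any one coordinate maps $X_{m+1}$ onto $X_m$.
\item[(ii)] The coordinate functions on $X_m$ have at most $P_\rho(m)$ $\rho$-patterns at any $y$.
\item[(iii)] For the subsequence,
$\omega_n=\max_{x\in X_{2n+2}}\min_{0\le i\le n}|x_{2i+1}-x_{2i+2}|$.
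\end{itemize}
Properties (i) and (iii) follow from continuity in the Hausdorff metric. Property (ii) holds because
patterns are defined by strict inequalities.

Suppose that $\omega_n>6\rho$, and take $x$ attaining the maximum in (iii). There is a function
$w:\Rb\to[-B,B]$ such that $w(l)=x_l$ for $l=1,\dots,2n+2$ and
\begin{equation}\label{e:w}
(w(s_1),\dots,w(s_m))\in X_m\quad\text{for all $m$ and all $s_1<\dots<s_m$.}
\end{equation}
Indeed, these are closed conditions in the compact space $[-B,B]^{\Rb}$, and by (i) any finitely many of
them can be satisfied.

\emph{Step 2.} Fix $m$ and $0\le i\le n$, and let $I_i=(2i+\frac12,\,2i+\frac52)$. We find a level
$\gamma_i$ and $m$ increasing $m$-tuples in $I_i$ with the following properties. At all their points
$|w-\gamma_i|>\rho$, and the $m$ sign vectors of $w-\gamma_i$ along the tuples are distinct.

Let $\gamma$ be the mean of $w(2i+1)$ and $w(2i+2)$, and put
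\[
I^-=\{s\in I_i:\ w(s)<\gamma-\rho\},\qquad I^+=\{s\in I_i:\ w(s)>\gamma+\rho\}.
\]

Suppose that both sets are infinite. Take $2m$ points from each and compare their medians. We find $m$
points of one set lying to the left of $m$ points of the other. Put $\gamma_i=\gamma$. For
$l=1,\dots,m$, let the $l$-th tuple consist of $l$ points of the left group and $m-l$ points of the right
group.

Suppose instead that one set is finite. By symmetry, let it be $I^-$. One of the points $2i+1$ and
$2i+2$, say $s_0$, satisfies $w(s_0)<\gamma-3\rho$. Let $\gamma_i$ be the mean of $w(s_0)$ and
$\gamma-\rho$. Then $w(s_0)<\gamma_i-\rho$, while $w>\gamma_i+\rho$ on $I_i\setminus I^-$. Let the
$l$-th tuple have $s_0$ in the $l$-th place and its other entries in $I_i\setminus I^-$.

\emph{Step 3.} Choose one of the $m$ tuples in each of the disjoint intervals $I_0,\dots,I_n$, and
concatenate them. By \eqref{e:w}, the values of $w$ give a point of $X_{(n+1)m}$. Let $y$ consist of $m$
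copies of $\gamma_0$, then $m$ copies of $\gamma_1$, and so on. The $m^{n+1}$ choices give distinct
$\rho$-patterns at $y$. By (ii), $P_\rho((n+1)m)\ge m^{n+1}$ for all $m$. This contradicts the
hypothesis.
\end{proof}

\begin{remark}
(a) With $u_\vep=0$, condition \eqref{e:main} is \eqref{e:n}. Taking for $u_\vep$ a sufficiently late
term of the sequence, we see that \eqref{e:main} also follows from
\[
\limsup_{j_0<j_1<\dots<j_n}V_\vep(f_{j_1}-f_{j_0},\dots,f_{j_n}-f_{j_0})<\infty .
\]
This is \eqref{e:irr} when $n=1$, and it holds for every uniformly convergent sequence.

(b) If the $f_j$ are continuous, then \eqref{e:sum} shows that the limit is a difference of two bounded
lower semicontinuous functions. It suffices to sum the positive and negative parts of the increments
separately.

(c) For continuous $f_j$ and $u_\vep$, with $W_\vep$ in place of $V_\vep$, no triangulation is used.
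The theorem then holds on every compact connected metric space $T$ of covering dimension at most $n$
with $b(T)<\infty$.
\end{remark}

\subsection{The converse of Theorem~\ref{t:main}}

The next theorem shows that Theorem~\ref{t:main} accounts for all bounded sequences which converge
uniformly up to $n$ breaks.

\begin{theorem}\label{t:conv}
For a uniformly bounded sequence $\{f_j\}$ of real functions on a set $S$, the following are equivalent.
\begin{itemize}
\item[(a)] Some subsequence converges uniformly up to $n$ breaks.
\item[(b)] Some subsequence has the following property. For every $\vep>0$ there are a map
$\vfi:S\to[0,1]^n$ and real functions $g_j$ on $[0,1]^n$ such that $f_j=g_j\circ\vfi$ and
\[
\limsup_{j_1<\dots<j_n}V_\vep(g_{j_1},\dots,g_{j_n})<\infty .
\]
\item[(c)] Some subsequence satisfies $P_\rho(m)=o(m^{n+1})$ for every $\rho>0$.
\end{itemize}
Any subsequence as in {\rm(a)} serves in {\rm(b)}. If $S$ has at most the cardinality of the continuum,
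then $\vfi$ can be taken injective.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(c). Every pattern of the $f_j$ is a pattern of the $g_j$. Apply Theorem~\ref{t:pat}
with $\vep=\min\{1,\rho/(3n+4)\}$.

(c)$\Rightarrow$(a). Apply Lemma~\ref{l:Ram} with $\rho=1,\frac12,\frac13,\dots$ and diagonalize.

(a)$\Rightarrow$(b). Let $\omega_n(\{f_j\})=0$ and $\|f_j\|\le B$. Identifying points at which all the
$f_j$ agree, we may assume that $S$ has at most the cardinality of the continuum. Fix $\vep>0$ and
choose $l$ with $\delta_l\le\vep/2$. Enlarge the sets $E(t)$ of Lemma~\ref{l:br}(a), with
$\eta=\vep/2$, to have exactly $n$ elements $e_1(t),\dots,e_n(t)$. Put
\[
\nu_j(t)=\#\{i:e_i(t)\le j\}+\#\{i:e_i(t)<j\}\in\{0,\dots,2n\}.
\]
If $j<k$ and $\nu_j(t)=\nu_k(t)$, then $[j,k]$ misses $E(t)$. Hence there is a vector
$a(t)=(a_0(t),\dots,a_{2n}(t))$, with entries in a fixed finite $\vep/2$-net of $[-B,B]$, such that
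\begin{equation}\label{e:net}
|f_j(t)-a_{\nu_j(t)}(t)|\le\vep\quad\text{for all }j\ge l.
\end{equation}

To the finitely many possible vectors $a$ assign disjoint closed subcubes $Q_a$ of $[0,1]^n$, with sides
parallel to the axes. Give each of them rescaled coordinates $x\in[0,1]^n$. Define $q_j=0$ outside these
cubes, and on $Q_a$ put
\[
q_j(x)=a_\nu,\qquad\nu=\#\{i:x_i>1/(j+1)\}+\#\{i:x_i>1/j\}.
\]
Each $q_j$ is constant on the relatively open boxes of a grid whose size is bounded independently
of~$j$.

Choose $\vfi(t)\in Q_{a(t)}$ with coordinates satisfying $1/(e_i(t)+1)<x_i<1/e_i(t)$. These open boxes
have the cardinality of the continuum, so $\vfi$ can be made injective. By construction,
$q_j(\vfi(t))=a_{\nu_j(t)}(t)$. Let $g_j=f_j\circ\vfi^{-1}$ on $\vfi(S)$ and $g_j=q_j$ elsewhere. By
\eqref{e:net}, $\|g_j-q_j\|\le\vep$ for $j\ge l$. Lemma~\ref{l:step} completes the proof.
\end{proof}

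\subsection{Two variants of Theorem~\ref{t:main}}

For Lipschitz functions, if no approximation is allowed, the higher Betti numbers are not needed.
For a continuous map $G:T\to\Rb^k$ put
\[
V^0(G)=\int_{\Rb^k}c\bigl(G^{-1}(y)\bigr)\,dy .
\]
For $k=1$ this is Kronrod's variation. If $k=n$, $T=[0,1]^n$ and $G$ is Lipschitz, the area formula
gives $V^0(G)\le\int_T|\det DG|$. So the next theorem contains the assertion made with \eqref{e:plane}.

\begin{theorem}\label{t:Lip}
Let $\{f_j\}$ be a sequence of Lipschitz functions on $T$, bounded at some point. Suppose that
$V^0(f_{j_1},\dots,f_{j_k})\le C$ for all $1\le k\le n$ and all $j_1<\dots<j_k$. Then the conclusions of
Theorem~\ref{t:main} hold.
\end{theorem}

\begin{proof}
Each $f_j$ has oscillation at most $C$, so the sequence is uniformly bounded. By Theorem~\ref{t:conv}
and Lemma~\ref{l:br}(b), it suffices to prove that $P_\rho(m)=O(m^n)$ for every $\rho>0$.

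Let $h_1,\dots,h_m$ be terms with distinct indices. Let $y\in\Rb^m$ and
$z\in\prod_j[y_j-\rho,y_j+\rho]$. Put $Z_J=\{t:h_j(t)=z_j\text{ for all }j\in J\}$, with
$Z_\varnothing=T$. We follow Warren's method \cite{Wa}.

If $\sigma$ is a $\rho$-pattern at $y$, then the closed set
$A=\{t:\sigma_j(h_j(t)-z_j)\ge0\text{ for all }j\}$ is nonempty. Choose $t\in A$ for which
$J=\{j:h_j(t)=z_j\}$ has the largest cardinality. Let $Y$ be the component of $Z_J$ containing $t$. By
maximality, the inequalities with $j\notin J$ are strict on $Y\cap A$. So $Y\cap A$ is open and closed
in $Y$, and $Y\subset A$. Thus $J$ and $Y$ determine $\sigma_j$ for all $j\notin J$. It follows that the
number of $\rho$-patterns at $y$ is at most $\sum_J2^{|J|}c(Z_J)$.

A Lipschitz image of $T$ in $\Rb^{n+1}$ has measure zero. So for almost all $z$, the sets $Z_J$ with
$|J|>n$ are empty. Averaging over $z$, we obtain
\[
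P_\rho(h_1,\dots,h_m)\le1+C\sum_{p=1}^n\binom mp\rho^{-p}.\qedhere
\]
\end{proof}

We turn to functions with values in a metric space.

\begin{theorem}\label{t:met}
Let $(M,d)$ be a metric space, and let $f_j:T\to M$ be such that $\{f_j(t):j\in\Nb\}$ is relatively
compact for every $t\in T$. Then a subsequence converges pointwise on $T$ in each of the following cases:
\begin{itemize}
\item[(i)] $M$ is separable and, for every $z\in M$, the functions $d(f_j(\cdot),z)$ satisfy the
hypothesis of Theorem~\ref{t:main};
\item[(ii)] condition {\rm(C)} holds.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i), let $Z$ be a countable dense subset of $M$. In case (ii), replace $d$ by $\min\{1,d\}$.
Then the functions $d(f_j(\cdot),z)$ are uniformly bounded and satisfy (C), so they satisfy \eqref{e:n}.
For each $l\in\Nb$ and all large $j$, the set $f_j(T)$ has a finite $1/l$-net. Let $Z$ be the union of
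these nets.

In both cases $Z$ is countable, and its closure contains all cluster points of all the sequences
$\{f_j(t)\}$. By Theorem~\ref{t:main} and diagonalization, there is a subsequence along which
$d(f_j(t),z)$ converges for all $t\in T$ and $z\in Z$. Any two cluster points of $\{f_j(t)\}$ along this
subsequence have equal distances to every $z\in Z$, so they coincide. Relative compactness now gives
convergence.
\end{proof}

By Example~\ref{ex:HK}, case (ii) yields the convergent subsequences of \cite[Theorem~1]{CT1} and, on an
interval, of the main theorem of \cite[Section~4.1]{Ch}.

\subsection{Examples illustrating Theorems~\ref{t:main} and \ref{t:Lip}}

\begin{example}[$n$ functions are needed]\label{ex:sharp}
Let $n\ge2$ and $\psi(r)=\max\{-1,\min\{1,r\}\}$. On the box $T_0=[0,2\pi]\times[-2,2]^{n-1}$ consider
the piecewise linear map
\[
\Psi(x,w)=(\psi(w_1),\dots,\psi(w_{n-1})).
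\]
We construct Lipschitz functions $f_j$ on a box $T$ with no pointwise convergent subsequence, such that
\emph{every $(n-1)$-tuple of them equals $\Psi\circ H$ for a homeomorphism $H:T\to T_0$}. Consequently,
no topologically invariant condition on $(n-1)$-tuples which $\Psi$ satisfies can give a selection
principle. In particular, all these tuples have joint variation $V(\Psi)=3^{n-1}-1$.

Let $D$ be the cube of polynomials $p$ of degree at most $n-2$ with coefficients in $[-1,1]$. On
$T=[0,2\pi]\times D$ put
\[
f_j(x,p)=\psi\bigl(\lambda_j(p)+\sin jx\bigr),\qquad\lambda_j(p)=3n\,2^{(j+2)(n-2)}\,p(2^{-j}).
\]
Then $f_j(x,0)=\sin jx$. No subsequence of these functions converges everywhere, by dominated
convergence and orthogonality.

Let $|J|=n-1$. We have $|2^{-j}-2^{-k}|\ge2^{-j-1}$ for $k\ne j$. So, for the nodes $2^{-k}$, $k\in J$,
the Lagrange polynomial belonging to $2^{-j}$ has coefficients of modulus at most $2^{(j+2)(n-2)}$. It
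follows that $\lambda_J=(\lambda_j)_{j\in J}$ is a linear isomorphism with
$\lambda_J(D)\supset[-3,3]^{n-1}$. Hence the convex body
\[
D_x=\lambda_J(D)+(\sin jx)_{j\in J}
\]
contains $[-2,2]^{n-1}$ for every $x$.

The map $\kappa(w)=(\psi(w_1),\dots,\psi(w_{n-1}))$ is the nearest point retraction onto
$Q=[-1,1]^{n-1}$. The complement of $Q$ is a disjoint union of rays
$\{\kappa(w)+r(w-\kappa(w)):r>0\}$, and $\kappa$ is constant on each ray. Contract the part of each ray
inside $D_x$ linearly onto its part inside $[-2,2]^{n-1}$, and leave $Q$ fixed. This defines a bijection
$H_x:D_x\to[-2,2]^{n-1}$ with $\kappa\circ H_x=\kappa$. Since $Q$ is interior to both bodies, $H_x(w)$ is
continuous in $(x,w)$. The required homeomorphism is
\[
H(x,p)=\bigl(x,\,H_x(\lambda_J(p)+(\sin jx)_{j\in J})\bigr).
\]

For $n=2$ this shows that the second condition in \eqref{e:plane} cannot be omitted. The functions
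$\sin(2\pi jt_1)$, whose pairwise Jacobians vanish, show the same for the first.
\end{example}

\begin{example}[$n$ breaks are needed]
On $[0,1]^n$ let $f_j(t)=\#\{i:t_i=1/j\}$. This sequence satisfies (C), and hence \eqref{e:n}. If
$j_1<k_1<\dots<j_n<k_n$ and $t=(1/j_1,\dots,1/j_n)$, then $f_{j_i}(t)-f_{k_i}(t)=1$ for all $i$. So no
subsequence converges uniformly up to $n-1$ breaks.
\end{example}

\begin{example}[higher Betti numbers are needed]
Walsh \cite{Wal} proved the following. Consider a map from a compact connected piecewise linear manifold
of dimension at least three to a compact connected absolute neighbourhood retract. If it is surjective
on fundamental groups, then it is homotopic to a surjection with connected fibres.

For $n\ge3$ there is therefore a continuous surjection $(f_1,f_2,\dots)$ of $[0,1]^n$ onto the Hilbert
cube $[0,1]^{\Nb}$ with connected fibres. By surjectivity, no subsequence of $\{f_j\}$ converges
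pointwise. Under such a map, preimages of compact connected sets are connected. Hence $V^0(f_J)=1$ for
every nonempty finite $J$. So for $n\ge3$, Theorem~\ref{t:main} fails if $b$ is replaced by $c$ in the
definition of $V$, and Theorem~\ref{t:Lip} fails for merely continuous functions.
\end{example}

\subsection{An irregular pointwise selection principle of Schrader's type}

Schrader's theorem \cite{Schr} restricts the differences $f_j-f_k$ only through their changes of sign.
Theorem~\ref{t:pat} gives a principle of this kind in $n$ variables.

\begin{theorem}\label{t:sign}
Let $\{f_j\}\subset\Rb^T$ be pointwise bounded, and let $\vep=1/(3n+5)$. Suppose that for every $\eta>0$
there are functions $g_{jk}\in\Rb^T$, $j<k$, such that $g_{jk}=1$ where $f_j-f_k>\eta$, $g_{jk}=-1$ where
$f_j-f_k<-\eta$, and
\[
\limsup_{j_1<k_1<\dots<j_n<k_n}V_\vep(g_{j_1k_1},\dots,g_{j_nk_n})<\infty .
\]
Then a subsequence of $\{f_j\}$ converges pointwise on $T$.
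\end{theorem}

\begin{proof}
We use Rosenthal's dichotomy \cite{Ro}. If a uniformly bounded sequence of real functions on a set has
no pointwise convergent subsequence, then there are $\alpha<\beta$ and a subsequence with the following
property. For any two disjoint finite sets of its terms, there is a point at which the terms of the
first set are less than $\alpha$ and those of the second are greater than $\beta$.

Suppose that the theorem fails. By pointwise boundedness, $\{\arctan f_j\}$ has no pointwise convergent
subsequence either. Applying the dichotomy to it, we get a subsequence of $\{f_j\}$ with the stated
property for some $\alpha<\beta$. Take $\eta=\beta-\alpha$. Group the indices of the subsequence into
consecutive pairs $j_i<k_i$, and put $h_i=g_{j_ik_i}$. Any $m$ of the functions $h_i$ jointly take every
value in $\{-1,1\}^m$. Since $\rho=(3n+4)\vep<1$, the sequence $\{h_i\}$ has $P_\rho(m)=2^m$. But
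Theorem~\ref{t:pat} gives $P_\rho(m)=O(m^n)$, a contradiction.
\end{proof}

\begin{remark}
On an interval, the hypothesis of Theorem~\ref{t:sign} holds if, for each $\eta$ and all large $j$ and
$k$, the function $f_j-f_k$ alternates a bounded number of times between values above $\eta$ and values
below $-\eta$. Indeed, $g_{jk}$ can then be chosen with variation at most twice that number. This is
clear on finite subsets, and it follows in general by the compactness argument of Lemma~\ref{l:el}(d).
Schrader's condition, condition \eqref{e:irr}, and the condition of Chistyakov and Maniscalco \cite{CM}
on the moduli of variation of $f_j-f_k$ each bound the number of alternations. So for real functions on
an interval, all three selection principles are contained in Theorem~\ref{t:sign}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ban} S.~Banach, \emph{Sur les lignes rectifiables et les surfaces dont l'aire est finie},
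Fund. Math. 7 (1925), 225--236.

\bibitem{Bas} S.~Basu, \emph{Combinatorial complexity in o-minimal geometry}, Proc. London Math. Soc.
100 (2010), 405--427.

\bibitem{BL} L.~Beck and P.~Lahti, \emph{A note on the weak* and pointwise convergence of BV functions},
arXiv:2009.09889.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Br} G.~E.~Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{BS} A.~Brunel and L.~Sucheston, \emph{On $B$-convex Banach spaces}, Math. Systems Theory 7
(1974), 294--299.

\bibitem{BPP} L.~Buhovsky, J.~Payette, I.~Polterovich, L.~Polterovich, E.~Shelukhin and
V.~Stojisavljevi\'c, \emph{Coarse nodal count and topological persistence}, arXiv:2206.06347.

\bibitem{Ch} V.~V.~Chistyakov, \emph{The approximate variation to pointwise selection principles},
arXiv:1910.08490.

\bibitem{CC1} V.~V.~Chistyakov and S.~A.~Chistyakova, \emph{The joint modulus of variation of metric
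space valued functions and pointwise selection principles}, Studia Math. 238 (2017), 37--57.

\bibitem{CC2} V.~V.~Chistyakov and S.~A.~Chistyakova, \emph{Pointwise selection theorems for metric
space valued bivariate functions}, J. Math. Anal. Appl. 452 (2017), 970--989.

\bibitem{CM} V.~V.~Chistyakov and C.~Maniscalco, \emph{A pointwise selection principle for metric
semigroup valued functions}, J. Math. Anal. Appl. 341 (2008), 613--625.

\bibitem{CT1} V.~V.~Chistyakov and Yu.~V.~Tretyachenko, \emph{Maps of several variables of finite total
variation and Helly-type selection principles}, arXiv:1001.0451.

\bibitem{CT2} V.~V.~Chistyakov and Yu.~V.~Tretyachenko, \emph{A pointwise selection principle for maps
of several variables via the total joint variation}, J. Math. Anal. Appl. 402 (2013), 648--659.

\bibitem{Fr} D.~Fra\v{n}kov\'a, \emph{Regulated functions}, Math. Bohem. 116 (1991), 20--59.

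\bibitem{GH} V.~Guingona and C.~D.~Hill, \emph{On VC-density over indiscernible sequences},
arXiv:1108.2554.

\bibitem{Helly} E.~Helly, \emph{\"Uber lineare Funktionaloperationen}, Sitzungsber. Akad. Wiss. Wien 121
(1912), 265--297.

\bibitem{Hild} T.~H.~Hildebrandt, \emph{Introduction to the Theory of Integration}, Academic Press, 1963.

\bibitem{Kh} K.~Khanaki, \emph{Dividing lines in unstable theories and subclasses of Baire~1 functions},
arXiv:1904.09486.

\bibitem{Kr} A.~S.~Kronrod, \emph{On functions of two variables}, Uspekhi Mat. Nauk 5 (1950), no.~1,
24--134 (in Russian).

\bibitem{Leo} A.~S.~Leonov, \emph{On the total variation for functions of several variables and a
multidimensional analog of Helly's selection principle}, Math. Notes 63 (1998), 61--71.

\bibitem{Me1} M.~Megrelishvili, \emph{A note on tameness of families having bounded variation},
arXiv:1412.1515.

\bibitem{Me2} M.~Megrelishvili, \emph{Tameness of actions on finite rank median algebras},
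arXiv:2601.01681.

\bibitem{Ro} H.~P.~Rosenthal, \emph{A characterization of Banach spaces containing $\ell^1$}, Proc. Nat.
Acad. Sci. USA 71 (1974), 2411--2413.

\bibitem{Schr} K.~Schrader, \emph{A generalization of the Helly selection theorem}, Bull. Amer. Math.
Soc. 78 (1972), 415--419.

\bibitem{Vit} A.~G.~Vitushkin, \emph{On Multidimensional Variations}, Gostekhizdat, Moscow, 1955
(in Russian).

\bibitem{Wal} J.~J.~Walsh, \emph{Monotone and open mappings onto ANR's}, Proc. Amer. Math. Soc. 60
(1976), 286--288.

\bibitem{Wa} H.~E.~Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer.
Math. Soc. 133 (1968), 167--178.

\bibitem{Yo} Y.~Yomdin, \emph{Global bounds for the Betti numbers of regular fibers of differentiable
mappings}, Topology 24 (1985), 145--152.

\end{thebibliography}

\end{document}
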